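\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage{booktabs,tabularx}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}
\title{A contest in which effort-maximizing\\team architectures are stable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
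\noindent
Contestants who can rearrange their teams may choose an architecture that
produces less effort than the designer wants. This paper constructs an
anonymous contest with a fixed budget in which that conflict disappears. Each
team receives its effort share of a rent pool and a refund of the cost that
its effort reveals. For every finite population and every pattern of abilities
and synergies, a reorganization then raises the joint payoff of the teams
involved if and only if it raises total effort. When departures require
teammates' consent, the stable architectures are exactly the global effort
maximizers. When exit is free, any stable architecture is still a global
maximizer. The designer must know the shape of the cost function but no team's
productivity. Among regular contests the construction is forced, up to the
choice of the pool. Every regular contest that always awards its whole prize,
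including the Tullock lottery, can lose almost all of its effort to voluntary
reorganization. With strictly convex power costs, the new contest retains a
constant fraction of the effort that the lottery yields under dictated teams,
and the fraction tends to one as the largest team's share vanishes.
\end{abstract}

\section{Introduction}\label{sec:intro}

A prize rule can make contestants want the same team architecture as the
designer. The Tullock lottery does not. \citet{chen2026} show that a strict
effort maximizer containing two identical non-singleton teams is blocked by a
coalition that rebuilds one of them and leaves weaker rivals behind. Their
result raises a design question: is the conflict a feature of the lottery, or
of all competition for a limited budget? This paper answers the question for
arbitrary heterogeneous populations. Under standard regularity conditions,
every contest that always awards its prize has the conflict. One family of
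contests removes it, and no other does.

The obvious remedy is to make leavers compensate the teammates they abandon.
That is not enough. Let four contestants compete in pairs for a unit lottery
prize, with effort cost \(\theta x^2\). Under one pairing both teams have
\(\theta=1\), and contestants earn \(0.75\) in total. An exchange of partners
produces teams with \(\theta=1\) and \(\theta=81\). Effort falls by two
thirds and total payoff rises to \(0.91\), so with side payments all four
agree to the exchange. The cause is that a team's lottery payoff is convex in
its share of effort. Concentration is rewarded even when it destroys
productivity.

The \emph{proportional-rent contest} makes that payoff linear. It pays each
team a share of a fixed pool and refunds the cost implied by the team's choice
of effort. The refund is designed so that the implied cost is the true one.
A group of teams can then gain only by taking share from those outside it, and
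outsiders give up share exactly when total effort rises. A small reserve acts
as a permanent outsider, which extends the argument to the whole population.
Theorem~\ref{thm:align} concludes that stability under consent is equivalent
to global effort maximization. Theorem~\ref{thm:exit} treats the free-exit
deviations of Chen and Wang, with side payments. There stability implies
global optimality, whereas under the lottery it can exclude it.

The designer has little choice in how to achieve this.
Theorem~\ref{thm:unique} starts from any regular contest, whose prizes may
depend on the entire effort profile. If effort maximizers are always stable,
the contest must distribute a rent pool in proportion to effort. With power
costs and scale invariance, one rule remains up to its size.
Theorem~\ref{thm:zero} shows that full-award contests, and all other rules
based on effort shares under power costs, guarantee no positive fraction of
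their own best effort.

Stability has a price, because part of the budget is withheld. With quadratic
costs, voluntary teams in the new contest deliver at least 57 percent of the
effort that a fully informed designer could obtain by dictating teams in the
lottery, less the arbitrarily small reserve. The figure is 85 percent if no
dictated team wins with probability above one tenth, and it tends to 100
percent in dispersed fields.

\subsection{Related literature}

The closest paper is \citet{chen2026}, which supplies the question and the
one-new-team deviation. Earlier work on alliances and mergers takes the
contest success function as given \citep{huck2002,bloch2006,sanchez2007}. So
does work on heterogeneous teams. \citet{ryvkin2011} studies the sorting that
a designer would impose, \citet{konishi2026} the sorting that survives
head-hunting, and \citet{chade2020} the inefficiency of matching that precedes
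competition. Here the success function is the instrument, and one function
must work for all team technologies.

The lottery's defect is familiar from Cournot merger analysis
\citep{farrell1990}. \citet{nocke2010} show that a merger that leaves output
unchanged is profitable, and \citet{nocke2013} show how an approval rule
should respond to the resulting bias toward concentration. The present
contest removes the bias from payoffs, so no reorganization has to be
reviewed. \citet{che2006} neutralize collusion by holding the principal's
payoff constant. The device here is to hold the contestants' total rent
constant, apart from the reserve. The need to withhold money recalls budget
breaking in \citet{holmstrom1982}, although the friction is different.

Several tools are borrowed. Equilibrium is computed with share functions
\citep{szidarovszky1997,cornes2005}. The prize rule is recovered from rents by
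the envelope argument of \citet{myerson1981}, and \citet{maheswaran2006} also
design a proportional mechanism by solving a differential equation, with
allocative efficiency as their goal. The reserve is the draw term in
\citet{blavatskyy2010}. Consent and compensation follow \citet{dreze1980} and
\citet{diamond1979}, and Corollary~\ref{cor:farsighted} uses the
negative-externality-free states of \citet{gomes2005}. To my knowledge, the
proportional-rent contest and Theorems~\ref{thm:align}--\ref{thm:zero} are new.

\section{Model}\label{sec:model}

\subsection{Technologies, prizes, and timing}

There is a set \(\cN\) of \(N\geq2\) risk-neutral contestants. A
\emph{technology} consists of a family \(\cS\) of feasible teams, each a
nonempty proper subset of \(\cN\), and a type \(\theta_S>0\) for each
\(S\in\cS\). An \emph{architecture} is a partition of \(\cN\) into feasible
teams. At least one architecture is assumed to exist. A roster capacity is one
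example of a feasibility restriction. The map \(S\mapsto\theta_S\) is
arbitrary, so it can express individual abilities, complementary skills,
returns to size, and personal conflicts.

Team \(S\) supplies effort \(x\geq0\) at cost \(\theta_Sc(x)\). The function
\(c\) is continuous on \([0,\infty)\), with \(c(0)=0\). On \((0,\infty)\) it
is \(C^2\), with \(c'>0\) and \(c''\geq0\). \emph{Power cost} means
\(c(x)=x^\rho\) with \(\rho\geq1\).

A \emph{contest} gives a team with effort \(x\) the expected prize
\(R(x;\by)\geq0\), where \(\by\) is the unordered list of rival efforts. It
therefore uses neither identities nor types. It \emph{respects budget} \(B\)
if prizes sum to at most \(B\) at every effort profile. In that case \(R/B\)
can be read as the probability of winning a single prize that is sometimes
not awarded. Write \(X\) for total effort. The \emph{lottery} pays \(Bx/X\).
With \(B=1\) and \(\theta_S=1/a_{|S|}\), it has the same equilibrium efforts
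as the game of \citet{chen2026} with effective values \(a_k\).

Events occur in the following order.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}p{.08\textwidth}p{.17\textwidth}X@{}}
\toprule
Stage & Player & Action\\
\midrule
0 & Designer & Knows \(c\) and \(N\), and announces the contest.\\
1 & Contestants & Know the technology, arrange themselves into teams, and
make lump-sum side payments.\\
2 & Teams & Choose efforts simultaneously, each maximizing its own expected
prize net of cost.\\
\bottomrule
\end{tabularx}
\end{center}
Section~\ref{sec:design} allows free riding inside teams and more general
costs.

\subsection{The effort stage}

The construction below will be compared with the following class of contests.

\begin{definition}[Regular contest]\label{def:regular}
A contest is regular if it satisfies three conditions, the first two for every
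nonempty list \(\by\) of positive efforts.
\begin{enumerate}[label=(R\arabic*)]
\item \(R(\cdot\,;\by)\) is continuous on \([0,\infty)\) and \(C^1\) on
\((0,\infty)\). It vanishes at zero, and as \(x\to\infty\) it tends to a
finite top prize \(K\) that does not depend on \(\by\).
\item The marginal prize per unit of cost, \(m(x;\by)=R_x(x;\by)/c'(x)\), is
strictly decreasing in \(x\).
\item Every list of two or more types has exactly one pure-strategy
equilibrium.
\end{enumerate}
\end{definition}

The lottery is regular, as is every Tullock contest with exponent at most one
\citep{szidarovszky1997,cornes2005}. Regularity does not require a ratio form
or that rivals matter only through their total effort. For an architecture
\(\pi\), let \(X(\pi)\) be equilibrium total effort. Let \(u_S(\pi)\) be the
\emph{rent} of team \(S\in\pi\), its equilibrium prize minus its cost.

\subsection{Formation rights and design criteria}

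In a move from \(\pi\) to \(\pi'\), the teams in \(\pi\setminus\pi'\) dissolve
and their members form the teams in \(\pi'\setminus\pi\). Any number of teams
may merge, split, or exchange members. If everyone whose team changes must
agree, the move is attractive exactly when their joint rent rises.
Equivalently, leavers must compensate those who stay behind.

\begin{definition}[Consent stability]\label{def:consent}
A move from \(\pi\) to \(\pi'\) is profitable if
\[
 \sum_{S\in\pi'\setminus\pi}u_S(\pi')>\sum_{S\in\pi\setminus\pi'}u_S(\pi).
\]
An architecture is consent stable if no move from it is profitable.
\end{definition}

Under free exit, leavers owe nothing. For this notion, suppose that nonempty
subsets of feasible teams are feasible. An \emph{outcome} \((\pi,w)\) assigns
individual payoffs with \(w(S):=\sum_{i\in S}w_i=u_S(\pi)\) for \(S\in\pi\).
If \(C\in\cS\) forms a team, the remainders of the old teams stay together, as
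in the \(\delta\)-model of \citet{hart1983}. The new architecture is
\[
 \pi^C=\{C\}\cup\{S\setminus C:S\in\pi,\ S\not\subseteq C\}.
\]

\begin{definition}[One-new-team stability]\label{def:exit}
The outcome \((\pi,w)\) is one-new-team stable if \(u_C(\pi^C)\leq w(C)\) for
every \(C\in\cS\).
\end{definition}

This is the deviation of \citet{chen2026}, with side payments inside the new
team.

\begin{definition}[Alignment and guarantees]\label{def:aligned}
A contest is aligned if, for every population and technology, every
architecture that maximizes \(X\) is consent stable. It guarantees the
fraction \(g\) if every population and technology has a consent-stable
architecture \(\pi\) with \(X(\pi)\geq g\max_{\pi'}X(\pi')\).
\end{definition}

\section{Proportional rents and the agreement of rankings}\label{sec:main}

Fix a pool \(\kappa>0\) and a reserve \(h\geq0\). For \(x,Y>0\), define
\begin{equation}\label{eq:rule}
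 \Theta(x,Y)=\kappa\int_x^\infty\frac{Y\,dz}{(z+Y)^2c(z)},
 \qquad
 R^*(x,Y)=\kappa\frac{x}{x+Y}+\Theta(x,Y)\,c(x).
\end{equation}
Set \(R^*(0,Y)=0\) for \(Y\geq0\) and \(R^*(x,0)=\kappa\) for \(x>0\). The
\emph{proportional-rent contest} pays a team \(R^*(x,Y)\), where \(x\) is its
effort and \(Y\) is \(h\) plus the total effort of its rivals.

Differentiating \eqref{eq:rule} gives \(R^*_x=\Theta c'\). A team of type
\(\theta\) therefore works until \(\Theta(x,Y)=\theta\). At that point the
second term of \(R^*\) repays its cost exactly, and the first term is its
rent. Write \(T=X+h\) and \(T(\pi)=X(\pi)+h\).

\begin{lemma}[Rents equal shares]\label{lem:shares}
The proportional-rent contest is regular. Each team has a continuous, strictly
decreasing share function \(s_S:(0,\infty)\to(0,1)\), determined by its own
type. For every architecture, \(T(\pi)\) is the unique solution of
\begin{equation}\label{eq:adding}
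 \sum_{S\in\pi}s_S(T)+\frac hT=1,
\end{equation}
and team \(S\in\pi\) has effort \(T(\pi)s_S(T(\pi))\) and rent
\begin{equation}\label{eq:rent}
 u_S(\pi)=\kappa\,s_S(T(\pi)).
\end{equation}
\end{lemma}

The refunds are bounded both in and out of equilibrium.

\begin{lemma}[Budget]\label{lem:budget}
At every effort profile, total prizes are at most \(\kappa(1+\ln N)\). If
\(c(x)/x^\rho\) is nondecreasing for some \(\rho>1\), they are at most
\(\kappa\rho/(\rho-1)\), whatever the population.
\end{lemma}

Appendix~\ref{app:continuation} proves both lemmas. For quadratic cost, the
choice \(\kappa=B/2\) respects budget \(B\), and a team with share \(p=x/T\)
wins the prize with probability
\[
 \frac{p}{1-p}+\left(\frac{p}{1-p}\right)^2\ln p .
\]
This is close to \(p\) for small shares and never exceeds one half.

For a union \(G\) of teams in \(\pi\), let \(U_G(\pi)\) be their total rent.

\begin{theorem}[Agreement of rankings]\label{thm:align}
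Consider the proportional-rent contest and any technology. Suppose that
\(\cN\setminus G\) is a union of teams common to \(\pi\) and \(\pi'\). If
\(h>0\) or \(G\neq\cN\), then
\[
 \operatorname{sgn}\bigl[U_G(\pi')-U_G(\pi)\bigr]
 =\operatorname{sgn}\bigl[X(\pi')-X(\pi)\bigr].
\]
If \(h=0\), total rent is \(\kappa\) in every architecture. Consequently:
\begin{enumerate}[label=(\roman*)]
\item for every \(h\geq0\), the contest is aligned;
\item for every \(h>0\), an architecture is consent stable if and only if it
is a global effort maximizer, and every maximal sequence of profitable moves
is finite and ends at such an architecture.
\end{enumerate}
\end{theorem}

The group receives whatever part of the pool does not go to outside teams or
to the reserve. Those claims fall as total effort rises, and they depend on
the group's arrangement in no other way. Appendix~\ref{app:align} gives the
proof. The group may include teams that remain intact, so bystanders cannot
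profitably pay others to dismantle themselves. A clone that lowers effort
still gains, but its former teammates lose more.

The conclusion does not rely on myopia. Suppose that the contest is repeated
forever with a common discount factor below one, and that its static
equilibrium is played in each period. Members hold nonnegative fractional
claims on their team's rent. Before each contest, an arbitrary negotiation
protocol may change teams and claims and make transfers that sum to zero.
Assume only that a contestant who refuses all proposals keeps his team and
his claim and pays nothing.

\begin{corollary}[Farsighted stability]\label{cor:farsighted}
Let \(h>0\), and let the initial architecture maximize effort. In every Nash
equilibrium of the negotiation game, effort is maximal in every period with
probability one.
\end{corollary}

\begin{proof}
Other contestants' moves cannot raise \(T\) above its initial value. By
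\eqref{eq:rent}, permanent refusal thus secures each contestant his initial
payoff in every period. These payoffs sum to the largest possible total rent.
Total rent is \(\kappa X/(X+h)\), which is strictly increasing in \(X\). If
effort were lower in some period with positive probability, some contestant
would expect less than he can secure.
\end{proof}

The next theorem drops the consent requirement.

\begin{theorem}[Free-exit stability implies global optimality]\label{thm:exit}
Consider the proportional-rent contest with \(h\geq0\), and any technology in
which nonempty subsets of feasible teams are feasible. If \((\pi,w)\) is
one-new-team stable, then \(\pi\) is a global effort maximizer.
\end{theorem}

Only single-team deviations are assumed unprofitable, yet the conclusion
covers all partitions. The proof in Appendix~\ref{app:align} shows that the
payoffs \(w_i\) act as competitive wages. At the current total effort, no
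feasible team has a share worth more than its wage bill. Adding these
inequalities over the teams of another architecture shows that it cannot
sustain more effort.

Theorem~\ref{thm:exit} does not assert existence. Rent still falls with total
effort, so the clone argument of \citet{chen2026} applies when leavers pay no
compensation. The prize rule makes stable architectures optimal, and consent
makes optimal architectures stable.

\section{Uniqueness and the failure of standard contests}\label{sec:unique}

\subsection{The form of an aligned contest}

Let \(U\) be uniform on \((0,1)\), and put \(Z_x=c^{-1}(c(x)/U)\).
Appendix~\ref{app:continuation} shows that \eqref{eq:rule} can be written as
\begin{equation}\label{eq:random}
 R^*(x,Y)=\kappa\,\E\left[\frac{Z_x}{Z_x+Y}\right].
\end{equation}
A team is thus paid as if it entered a lottery with its own effort randomly
amplified. Every aligned regular contest has this form, except that the pool
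may grow with total effort.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let \(R\) be regular and aligned. There is a continuous nondecreasing function
\(V\) such that, for every \(x>0\) and every nonempty list \(\by\) of positive
efforts with sum \(Y\),
\begin{equation}\label{eq:general}
 R(x;\by)=\E\left[V(Z_x+Y)\,\frac{Z_x}{Z_x+Y}\right].
\end{equation}
In an equilibrium with positive efforts, team \(j\) earns \(V(X)x_j/X\). If
cost is a power and \(R(tx;t\by)=R(x;\by)\) for all \(t>0\), then \(R\)
coincides at positive profiles with a proportional-rent contest with \(h=0\).
\end{theorem}

The contest with reserve \(h\) corresponds to \(V(X)=\kappa X/(X+h)\). In the
proof, alignment first makes total rent a function of total effort. It then
makes each team's rent a function of its own type and total effort. An
envelope argument converts this property of equilibrium payoffs into a
property of the rule: rivals matter only through their sum. Rents must then
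be additive in effort, and the first-order condition integrates to
\eqref{eq:general}. The details are in Appendix~\ref{app:unique}.

\subsection{Effort guarantees}

A contest that is not aligned might still be nearly aligned. In the two most
familiar classes, this does not happen.

\begin{theorem}[No positive guarantee]\label{thm:zero}
A regular contest guarantees no fraction \(g>0\) in either of the following
cases.
\begin{enumerate}[label=(\roman*)]
\item It awards its whole prize whenever two teams compete:
\(R(a;b)+R(b;a)=B\) for all \(a,b>0\).
\item Cost is a power, and at positive profiles a team's prize is a function
of its share \(x/X\) alone that differs from every proportional-rent rule with
\(h=0\).
\end{enumerate}
In case \emph{(i)}, four contestants competing in pairs suffice.
\end{theorem}

If the whole prize is always paid, contestants as a group want to minimize
their costs, and a lopsided architecture makes those costs negligible. For a
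share rule, rents are unchanged when all types are scaled together. Any
dependence of total rent on the distribution of shares is then worth an
arbitrarily large sacrifice of productivity. Among regular share rules with
power cost, the best guarantee is therefore one for the proportional-rent
rule and zero for all others.

The examples in Appendix~\ref{app:unique} reorganize the whole population, but
the lottery also fails locally. With power cost, its rent at share \(p\) is
\(B[(\rho-1)p+p^2]/\rho\). A merger of teams with shares \(p_1\) and \(p_2\)
that leaves total effort unchanged gains \(2Bp_1p_2/\rho\). By continuity, a
merger that slightly lowers effort is also profitable, however many other
teams compete.

\section{Effort levels and institutional implications}\label{sec:design}

Alignment would have little value if it required weak incentives. A demanding
benchmark is the lottery run by a designer who knows the technology and can
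forbid all reorganization. For power cost, define
\begin{equation}\label{eq:L}
 L_\rho(p)=\int_1^\infty\frac{dt}{t^\rho[1+p(t-1)]^2},
 \qquad
 \Lambda(p)=\left[\frac{\kappa\rho}{B}L_\rho(p)\right]^{1/\rho}.
\end{equation}

\begin{proposition}[Voluntary teams against dictated teams]\label{prop:level}
Let \(c(x)=x^\rho\) and \(h>0\). Take any architecture, and let \(X^L\) and
\(\bar p\) be its total effort and largest share in the lottery with prize
\(B\). Every consent-stable architecture \(\pi\) of the proportional-rent
contest satisfies
\[
 X(\pi)\geq\Lambda(\bar p)X^L-h .
\]
\begin{enumerate}[label=(\roman*)]
\item If \(\rho>1\) and \(\kappa=B(\rho-1)/\rho\), then budget \(B\) is
respected, \(\Lambda(\bar p)\geq[(\rho-1)/(\rho+1)]^{1/\rho}\), and
\(\Lambda(\bar p)\to1\) as \(\bar p\to0\). With \(M\) identical teams, no
regular, aligned, scale-invariant contest that respects \(B\) for all
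populations yields more than \(\Lambda(1/M)X^L\).
\item If \(\rho=1\) and \(\kappa=B/(1+\ln N)\), then budget \(B\) is respected
and \(\Lambda(\bar p)\geq[\ln(1/\bar p)-1]/(1+\ln N)\).
\end{enumerate}
\end{proposition}

Appendix~\ref{app:level} contains the proof. The linear bound tends to one
when \(\bar p=O(1/N)\), as with identical teams of a fixed size. For quadratic
cost, the fractions, rounded down, are as follows.
\begin{center}
\begin{tabular}{@{}lccccc@{}}
\toprule
Largest lottery share \(\bar p\) & any & \(1/2\) & \(1/5\) & \(1/10\) & \(1/100\)\\
\midrule
\(\Lambda(\bar p)\) & 0.57 & 0.67 & 0.78 & 0.85 & 0.96\\
\bottomrule
\end{tabular}
\end{center}

The agreement of rankings does not depend on a common multiplicative cost or
on efficient choices inside teams.

\begin{proposition}[Other costs and governance]\label{prop:extensions}
Let \(h>0\). In each environment below there are prize schedules, independent
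of the types \(\theta_S\) and paying no team more than \(\kappa\), under which
the effort stage has a unique pure equilibrium and the conclusions of
Theorems~\ref{thm:align} and~\ref{thm:exit} and
Corollary~\ref{cor:farsighted} hold.
\begin{enumerate}[label=(\roman*)]
\item Team \(S\) has cost \(\theta_Sc_S(x)\), where \(c_S\) satisfies the
assumptions on \(c\) and is known to the designer.
\item The effort of team \(S\) is chosen by a member who bears the cost
\(\theta_Sx^\rho\) and receives a known fraction \(r_S\in(0,1]\) of the prize.
\item Team \(S\) has cost \(D(x,\theta_S)\) with \(\theta_S\in(0,\bar\theta]\).
The known function \(D\) is \(C^2\) on \([0,\infty)\times[0,\bar\theta]\),
satisfies \(D(0,\theta)=D(x,0)=0\), and has \(D_\theta(x,\theta)\) strictly
increasing in \(x\) for \(\theta>0\).
\end{enumerate}
\end{proposition}

Appendix~\ref{app:extensions} constructs the schedules. Part (ii) includes the
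governance rule \(r_S=q+(1-q)/|S|\) of \citet{chen2026}. If the prize is worth
a known amount \(P_{|S|}\) to team \(S\), as in their model, it can be awarded
with probability equal to the scheduled payment divided by \(P_{|S|}\), for
small enough \(\kappa\). The effort comparison in Proposition~\ref{prop:level}
is claimed only for the model of Section~\ref{sec:model}.

Two limits should be kept in view. First, the designer must know costs up to
one parameter per team. Theorem~\ref{thm:unique} shows that different powers
require different scale-invariant rules. Second, separate teams are assumed to
choose effort independently. The results do not cover cartels at the effort
stage, or one team controlling several nominal entries.

Within those limits, an organization does not need to learn who works well
with whom. It can announce the prize rule, give members a veto over changes to
their own team, and let them negotiate. Contestants who know the technology
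then have a private reason to make every change that raises effort and none
that lowers it.

\begin{thebibliography}{99}

\bibitem[Blavatskyy(2010)]{blavatskyy2010}
Blavatskyy, P. R. (2010). Contest success function with the possibility of a
draw: Axiomatization. \emph{Journal of Mathematical Economics} 46, 267--276.

\bibitem[Bloch et~al.(2006)]{bloch2006}
Bloch, F., S. S\'anchez-Pag\'es, and R. Soubeyran (2006). When does universal
peace prevail? Secession and group formation in conflict. \emph{Economics of
Governance} 7, 3--29.

\bibitem[Chade and Eeckhout(2020)]{chade2020}
Chade, H., and J. Eeckhout (2020). Competing teams. \emph{Review of Economic
Studies} 87, 1134--1173.

\bibitem[Che and Kim(2006)]{che2006}
Che, Y.-K., and J. Kim (2006). Robustly collusion-proof implementation.
\emph{Econometrica} 74, 1063--1107.

\bibitem[Chen and Wang(2026)]{chen2026}
Chen, S., and P. Wang (2026). When an effort-maximizing team architecture is
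unstable. arXiv:2610.38290.

\bibitem[Cornes and Hartley(2005)]{cornes2005}
Cornes, R., and R. Hartley (2005). Asymmetric contests with general
technologies. \emph{Economic Theory} 26, 923--946.

\bibitem[Diamond and Maskin(1979)]{diamond1979}
Diamond, P. A., and E. Maskin (1979). An equilibrium analysis of search and
breach of contract, I: Steady states. \emph{Bell Journal of Economics} 10,
282--316.

\bibitem[Dr\`eze and Greenberg(1980)]{dreze1980}
Dr\`eze, J. H., and J. Greenberg (1980). Hedonic coalitions: Optimality and
stability. \emph{Econometrica} 48, 987--1003.

\bibitem[Farrell and Shapiro(1990)]{farrell1990}
Farrell, J., and C. Shapiro (1990). Horizontal mergers: An equilibrium
analysis. \emph{American Economic Review} 80, 107--126.

\bibitem[Gomes and Jehiel(2005)]{gomes2005}
Gomes, A., and P. Jehiel (2005). Dynamic processes of social and economic
interactions: On the persistence of inefficiencies. \emph{Journal of Political
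Economy} 113, 626--667.

\bibitem[Hart and Kurz(1983)]{hart1983}
Hart, S., and M. Kurz (1983). Endogenous formation of coalitions.
\emph{Econometrica} 51, 1047--1064.

\bibitem[Holmstr\"om(1982)]{holmstrom1982}
Holmstr\"om, B. (1982). Moral hazard in teams. \emph{Bell Journal of
Economics} 13, 324--340.

\bibitem[Huck et~al.(2002)]{huck2002}
Huck, S., K. A. Konrad, and W. M\"uller (2002). Merger and collusion in
contests. \emph{Journal of Institutional and Theoretical Economics} 158,
563--575.

\bibitem[Konishi et~al.(2026)]{konishi2026}
Konishi, H., C.-Y. Pan, and D. Simeonov (2026). Formation of teams in
contests: Tradeoffs between inter- and intra-team inequalities. \emph{Social
Choice and Welfare}, doi:10.1007/s00355-026-01663-9.

\bibitem[Maheswaran and Ba\c{s}ar(2006)]{maheswaran2006}
Maheswaran, R., and T. Ba\c{s}ar (2006). Efficient signal proportional
allocation (ESPA) mechanisms: Decentralized social welfare maximization for
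divisible resources. \emph{IEEE Journal on Selected Areas in Communications}
24, 1000--1009.

\bibitem[Myerson(1981)]{myerson1981}
Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations
Research} 6, 58--73.

\bibitem[Nocke and Whinston(2010)]{nocke2010}
Nocke, V., and M. D. Whinston (2010). Dynamic merger review. \emph{Journal of
Political Economy} 118, 1200--1251.

\bibitem[Nocke and Whinston(2013)]{nocke2013}
Nocke, V., and M. D. Whinston (2013). Merger policy with merger choice.
\emph{American Economic Review} 103, 1006--1033.

\bibitem[Ryvkin(2011)]{ryvkin2011}
Ryvkin, D. (2011). The optimal sorting of players in contests between groups.
\emph{Games and Economic Behavior} 73, 564--572.

\bibitem[S\'anchez-Pag\'es(2007)]{sanchez2007}
S\'anchez-Pag\'es, S. (2007). Endogenous coalition formation in contests.
\emph{Review of Economic Design} 11, 139--163.

\bibitem[Szidarovszky and Okuguchi(1997)]{szidarovszky1997}
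Szidarovszky, F., and K. Okuguchi (1997). On the existence and uniqueness of
pure Nash equilibrium in rent-seeking games. \emph{Games and Economic
Behavior} 18, 135--140.

\end{thebibliography}

\clearpage
\appendix
\part*{Appendices}
\numberwithin{lemma}{section}

\section{Equilibrium and budget accounting}\label{app:continuation}

The function \(c\) is strictly increasing and unbounded, so \(Z_x\) is well
defined. For \(x>0\), we have \(Z_x\geq x\) and \(\Pr(Z_x>z)=c(x)/c(z)\) for
\(z\geq x\). Hence, for \(Y>0\),
\[
 \E\left[\frac{Z_x}{Z_x+Y}\right]
 =\frac{x}{x+Y}+\int_x^\infty\frac{Y}{(z+Y)^2}\,\frac{c(x)}{c(z)}\,dz .
\]
This proves \eqref{eq:random} and shows that \(R^*\leq\kappa\).

\begin{proof}[Proof of Lemma~\ref{lem:shares}]
Fix \(Y>0\). Bounded convergence in \eqref{eq:random} gives \(R^*\to0\) as
\(x\downarrow0\) and \(R^*\to\kappa\) as \(x\to\infty\). Since
\(\Theta_x\,c(x)=-\kappa Y/(x+Y)^2\), differentiation of \eqref{eq:rule} gives
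\begin{equation}\label{eq:marginal}
 R^*_x(x,Y)=\Theta(x,Y)\,c'(x).
\end{equation}
The function \(\Theta(\cdot,Y)\) is continuous and strictly decreasing, and it
tends to zero at infinity. It tends to infinity at zero because
\(c(z)\leq zc(1)\) on \([0,1]\). Thus (R1) and (R2) hold. Type \(\theta\) has
a unique best response, which is positive and solves \(\Theta(x,Y)=\theta\).
By \eqref{eq:rule}, its payoff is \(\kappa x/(x+Y)\).

A team facing \(Y=0\) has no best response, since its payoff approaches
\(\kappa\) as \(x\downarrow0\) without attaining it. A profile is therefore an
equilibrium exactly when \(0<x_S<T\) and \(\Theta(x_S,T-x_S)=\theta_S\) for
every team. Putting \(x=pT\) and \(z=T(p+v)\) gives
\begin{equation}\label{eq:F}
 F(p,T):=\Theta(pT,(1-p)T)
 =\kappa(1-p)\int_0^\infty\frac{dv}{(1+v)^2\,c(T(p+v))}.
\end{equation}
This function is continuous and strictly decreasing in each argument. It tends
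to zero as \(p\uparrow1\) or \(T\to\infty\), and to infinity as
\(T\downarrow0\). It also tends to infinity as \(p\downarrow0\), by monotone
convergence and the bound \(c(Tv)\leq vc(T)\) for \(v\leq1\). So
\(F(p,T)=\theta_S\) defines a continuous, strictly decreasing function
\(p=s_S(T)\), with limit one at zero and limit zero at infinity.

Equilibria correspond one-to-one to solutions of \eqref{eq:adding}. The left
side of that equation is continuous and strictly decreasing and tends to zero.
It exceeds one for small \(T\), because there are at least two teams. The
solution is therefore unique. This proves (R3), and \eqref{eq:rent} follows
from the best-response payoff.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
A team with zero effort is paid nothing. If a team with positive effort faces
\(Y=0\), total prizes equal \(\kappa\) and both bounds hold. Otherwise consider
a team with \(x,Y>0\) and share \(p=x/T\). Shares sum to at most one.

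Suppose that \(c(x)/x^\rho\) is nondecreasing. For \(\rho=1\) this follows
from convexity. Then \(Z_x\leq xU^{-1/\rho}\), so
\begin{equation}\label{eq:power}
 R^*(x,Y)\leq\kappa\,\E\left[\frac{p}{p+(1-p)U^{1/\rho}}\right],
\end{equation}
with equality when \(c(x)=x^\rho\). The denominator is at least
\(U^{1/\rho}\). For \(\rho>1\), this gives
\(R^*\leq\kappa p\rho/(\rho-1)\), and summing proves the second bound.

For \(\rho=1\), the expectation equals \(p\ln(1/p)/(1-p)\). Since
\(p\ln(1/p)\leq1-p\), it is at most \(\phi(p)=p[1+\ln(1/p)]\). With
\(\phi(0)=0\), the function \(\phi\) is increasing and concave on \([0,1]\).
There are at most \(N\) teams, so total prizes are at most
\(\kappa N\phi(1/N)=\kappa(1+\ln N)\).
\end{proof}

\section{Proofs for stability and optimality}\label{app:align}

For a collection \(O\) of teams, define
\[
 \Gamma_O(T)=\kappa\Bigl[1-\frac hT-\sum_{S\in O}s_S(T)\Bigr].
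\]
This function is strictly increasing if \(h>0\) or \(O\neq\varnothing\). By
\eqref{eq:adding} and \eqref{eq:rent}, if \(O\subseteq\pi\), the teams in
\(\pi\setminus O\) have total rent \(\Gamma_O(T(\pi))\).

\begin{proof}[Proof of Theorem~\ref{thm:align}]
Let \(O\) be the common teams that make up \(\cN\setminus G\). Then
\[
 U_G(\pi')-U_G(\pi)=\Gamma_O(X(\pi')+h)-\Gamma_O(X(\pi)+h).
\]
Strict monotonicity gives the sign identity. If \(h=0\), then
\(\Gamma_\varnothing\equiv\kappa\).

Now take \(O=\pi\cap\pi'\). For every \(h\geq0\), a profitable move strictly
raises \(X\), which proves (i). For \(h>0\), every move that raises \(X\) is
also profitable. Hence no profitable move exists exactly when \(X\) is maximal.
Since there are finitely many architectures, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
Write \(T=T(\pi)\) and \(T^C=T(\pi^C)\). The main claim is
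\begin{equation}\label{eq:wages}
 w(C)\geq\kappa s_C(T)\qquad\text{for every }C\in\cS.
\end{equation}
It holds with equality for \(C\in\pi\). For any other \(C\), stability gives
\(w(C)\geq\kappa s_C(T^C)\), so it suffices to show that \(T^C\leq T\).

First let \(C\) be a nonempty proper subset of some \(S\in\pi\). The
deviations of \(C\) and \(S\setminus C\) produce the same architecture.
Neither blocks, so
\[
 u_C(\pi^C)+u_{S\setminus C}(\pi^C)\leq w(S)=u_S(\pi).
\]
Theorem~\ref{thm:align} with \(G=S\neq\cN\) gives \(T^C\leq T\).

Next let \(C\in\cS\) be arbitrary, and put \(O=\pi^C\setminus\{C\}\). This
collection is nonempty because \(C\neq\cN\). Each of its members is contained
in a team of \(\pi\) and so satisfies \eqref{eq:wages}. Using
\(w(\cN)=\kappa(1-h/T)\),
\[
 \Gamma_O(T^C)=u_C(\pi^C)\leq w(C)
 =w(\cN)-\sum_{S\in O}w(S)\leq\Gamma_O(T).
\]
Thus \(T^C\leq T\), and \eqref{eq:wages} is proved.

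Finally, sum \eqref{eq:wages} over the teams of any architecture \(\pi'\).
The result is \(\sum_{C\in\pi'}s_C(T)+h/T\leq1\). The left side is strictly
decreasing in \(T\) and equals one at \(T(\pi')\). Hence \(T(\pi')\leq T\).
\end{proof}

\section{Proofs for uniqueness and guarantees}\label{app:unique}

\subsection{Two preliminary facts}

Let \(R\) be regular and \(\by\) a nonempty list of positive efforts. The
function \(R(\cdot\,;\by)\) is bounded and \(c\) is unbounded. By (R2),
\(m(x;\by)\) must therefore decrease to zero, so it is positive. A type
\(\theta>0\) has a unique best response \(b(\theta;\by)\), which is continuous
in \(\theta\). It solves \(m=\theta\) if a solution exists and is zero
otherwise.

Call a list \(\bx\) of two or more positive efforts a \emph{positive profile}.
It is an equilibrium for the types \(\theta_j=m(x_j;\bx_{-j})\), and by (R3)
it is their only equilibrium. Call these its \emph{supporting types}. The
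associated rents are
\begin{equation}\label{eq:profile-rent}
 u_j(\bx)=R(x_j;\bx_{-j})-m(x_j;\bx_{-j})\,c(x_j)>0 .
\end{equation}

\begin{lemma}[Two-architecture technologies]\label{lem:grid}
Take two nonempty lists of types, of lengths \(k\) and \(l\) with
\((k,l)\neq(1,1)\). Take also an outside type, which may be omitted if
\(k,l\geq2\). There is a technology with exactly two architectures, whose
teams have the listed types together with the outside type. The outside team,
if present, is their only common team.
\end{lemma}

\begin{proof}
Place \(kl\) contestants in a grid with \(k\) rows and \(l\) columns. Let the
feasible teams be the rows, with types from the first list, and the columns,
with types from the second. For the outside team, add one contestant who can
only compete alone. Every row meets every column, so an architecture uses all
the rows or all the columns. No row equals a column, and no feasible team is
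the whole population.
\end{proof}

\subsection{Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
\emph{Step 1: total rent depends only on total effort.} Let \(\bx\) and
\(\bx'\) be positive profiles with totals \(X\geq X'\). Apply
Lemma~\ref{lem:grid} to their supporting types, with no outside team. The
first architecture maximizes effort, so alignment gives
\(\sum_ju_j(\bx)\geq\sum_ju_j(\bx')\). If \(X=X'\), the reverse inequality
also holds. Total rent at a positive profile is therefore a nondecreasing
function \(V(X)\).

\emph{Step 2: a team's rent depends only on its type and total effort.} Let
\(\by\neq\by'\) be nonempty lists of positive efforts with the same sum. They
cannot both have length one. Suppose that type \(\theta\) has the same best
response \(x>0\) to both. Apply Lemma~\ref{lem:grid} with outside type
\(\theta\) and with the rivals' supporting types in \((x,\by)\) and
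\((x,\by')\). Both architectures maximize effort, so both are consent stable.
The rivals thus have the same joint rent in each. By Step 1, so does the
outside team.

\emph{Step 3: prizes depend on rivals only through their sum.} Define
\[
 W(\theta;\by)=\max_{x\geq0}\{R(x;\by)-\theta c(x)\}.
\]
The envelope theorem gives \(W_\theta=-c(b(\theta;\by))\). By (R1), \(W\to K\)
as \(\theta\downarrow0\). For every \(\varepsilon>0\), monotonicity of \(R\)
gives \(0\leq W\leq\max\{R(\varepsilon;\by),K-\theta c(\varepsilon)\}\). Hence
\(W\to0\) as \(\theta\to\infty\).

Let \(\by\neq\by'\) have the same sum, and put
\(d(\theta)=W(\theta;\by)-W(\theta;\by')\). This differentiable function tends
to zero at both ends of \((0,\infty)\). Suppose that it is not identically
zero. After exchanging the lists if necessary, it has a positive maximum at
some \(\theta\). There \(d'(\theta)=0\), so the two best responses coincide.
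They are positive because \(W(\theta;\by)\geq d(\theta)>0\). Step 2 then gives
\(d(\theta)=0\), a contradiction.

Thus \(d\equiv0\), and the best responses agree for every type. Each \(x>0\)
is the best response of some type \(\theta\), and for that type
\(R=W+\theta c(x)\). It follows that \(R(x;\by)=R(x;\by')\). From now on write
\(R(x,Y)\) and \(m(x,Y)\), where \(Y\) is the sum of rival efforts.

\emph{Step 4: rents are proportional to effort.} Fix \(X>0\). For \(0<x<X\),
put
\[
 f(x)=R(x,X-x)-m(x,X-x)\,c(x).
\]
This is the rent of a team with effort \(x\) in any positive profile with
total \(X\). For \(x_1,x_2>0\) with \(x_1+x_2<X\), Step 1 gives
\[
 f(x_1)+f(x_2)+f(X-x_1-x_2)=V(X)=f(x_1+x_2)+f(X-x_1-x_2).
\]
So \(f\) is additive on \((0,X)\). It is positive by \eqref{eq:profile-rent},
hence increasing, hence linear. The displayed identity fixes the slope:
\(f(x)=V(X)x/X\).

\emph{Step 5: integration.} For all \(x,Y>0\),
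\[
 R(x,Y)-\frac{c(x)}{c'(x)}R_x(x,Y)=V(x+Y)\frac{x}{x+Y}.
\]
The left side is continuous in \(x\) for every \(Y>0\), so \(V\) is
continuous. The equation can be rewritten as
\[
 \frac{\partial}{\partial x}\,\frac{R(x,Y)}{c(x)}
 =-V(x+Y)\frac{x}{x+Y}\,\frac{c'(x)}{c(x)^2}.
\]
Since \(R/c\to0\) as \(x\to\infty\),
\[
 R(x,Y)=\int_x^\infty V(z+Y)\frac{z}{z+Y}\,\frac{c(x)c'(z)}{c(z)^2}\,dz .
\]
The last factor is the density of \(Z_x\), which proves \eqref{eq:general}.

With power cost, the rent in \eqref{eq:profile-rent} is \(R-xR_x/\rho\). If
\(R\) is homogeneous of degree zero, so is this rent. Then \(V\) is a positive
constant \(\kappa\), and \eqref{eq:general} reduces to \eqref{eq:random}.
\end{proof}

\subsection{Zero guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
It suffices to find a positive profile \(\bx\), and positive profiles \(\bx'\)
with arbitrarily small total effort and with total rent above that of \(\bx\).
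In the technology of Lemma~\ref{lem:grid} without an outside team, the
architecture with equilibrium \(\bx'\) is then the only consent-stable one.
Its effort is an arbitrarily small fraction of the maximum.

(i) Take \(\bx=(1,1)\), whose total rent is \(B-2m(1;1)c(1)<B\). Fix
\(\delta>0\) and let \(\bx'=(\delta,\varepsilon)\), with supporting types
\(\theta_1,\theta_2\). The second team's cost is at most its prize
\(R(\varepsilon;\delta)\). The first team prefers \(\delta\) to \(\delta/2\),
and \(c(\delta/2)\leq c(\delta)/2\). Therefore
\[
 \tfrac12\theta_1c(\delta)
 \leq\theta_1[c(\delta)-c(\delta/2)]
 \leq B-R(\delta/2;\varepsilon)=R(\varepsilon;\delta/2).
\]
By (R1), both costs tend to zero as \(\varepsilon\downarrow0\), so total rent
at \(\bx'\) tends to \(B\). For some \(\varepsilon<\delta\) it exceeds total
rent at \(\bx\), while total effort is below \(2\delta\). The grid has two
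rows and two columns.

(ii) Prizes depend on rivals only through their sum, and rents are homogeneous
of degree zero. If total rent were the same at all positive profiles, Steps 4
and 5 above would apply with constant \(V\). The contest would then be a
proportional-rent rule with \(h=0\), which is excluded. So some positive
profile \(\bx''\) has higher total rent than another, \(\bx\). Take
\(\bx'=t\bx''\) and let \(t\downarrow0\).
\end{proof}

\section{Comparison with the lottery}\label{app:level}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
Let \(\pi^L\) be the comparison architecture. Denote its shares in the
proportional-rent contest by \(p_S\) and its shares in the lottery by
\(\ell_S\). Write \(T=T(\pi^L)\). Substituting \(p+v=pt\) in \eqref{eq:F}
gives
\begin{equation}\label{eq:foc-power}
 \theta_ST^\rho=\kappa(1-p_S)\,p_S^{1-\rho}L_\rho(p_S).
\end{equation}
For a team with \(\ell_S>0\), the lottery's first-order condition is
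\begin{equation}\label{eq:foc-lottery}
 \theta_S(X^L)^\rho=\frac B\rho(1-\ell_S)\,\ell_S^{1-\rho}.
\end{equation}
The positive \(\ell_S\) sum to one and the \(p_S\) sum to at most one. Some
team therefore has \(0<p_S\leq\ell_S\leq\bar p\). Both \((1-p)p^{1-\rho}\) and
\(L_\rho(p)\) are decreasing. Dividing \eqref{eq:foc-power} by
\eqref{eq:foc-lottery} for this team gives \(T\geq\Lambda(\bar p)X^L\). By
Theorem~\ref{thm:align}, a consent-stable architecture has effort at least
\(X(\pi^L)=T-h\). This proves the main inequality. The budget claims follow
from Lemma~\ref{lem:budget}.

For (i), \(\Lambda^\rho=(\rho-1)L_\rho\), where \(L_\rho(1)=1/(\rho+1)\) and
\(L_\rho(p)\to1/(\rho-1)\) as \(p\to0\). Now take any regular, aligned,
scale-invariant contest. By Theorem~\ref{thm:unique}, it agrees at positive
profiles with a proportional-rent contest with \(h=0\) and some pool
\(\kappa'\). By the equality case of \eqref{eq:power}, \(J\) teams with equal
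efforts receive in total
\[
 \kappa'\,\E\left[\frac{1}{1/J+(1-1/J)U^{1/\rho}}\right].
\]
This increases to \(\kappa'\rho/(\rho-1)\) as \(J\to\infty\). Respecting \(B\)
for all populations thus requires \(\kappa'\leq\kappa\). With \(M\) identical
teams, \(p_S=\ell_S=1/M\). Equations \eqref{eq:foc-power} and
\eqref{eq:foc-lottery} then give total effort
\((\kappa'/\kappa)^{1/\rho}\Lambda(1/M)X^L\leq\Lambda(1/M)X^L\).

For (ii), direct integration gives
\[
 L_1(p)=\frac{\ln(1/p)-(1-p)}{(1-p)^2}\geq\ln(1/p)-1 .\qedhere
\]
\end{proof}

\section{Other costs and governance}\label{app:extensions}

\begin{proof}[Proof of Proposition~\ref{prop:extensions}]
With \(h>0\), the term \(h/T\) supplies all the strict monotonicity used in
Appendix~\ref{app:align} and Corollary~\ref{cor:farsighted}. It is therefore
enough to construct continuous, nonincreasing share functions \(s_S\geq0\)
that vanish at infinity, such that equilibria correspond to solutions of
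\eqref{eq:adding} and rents satisfy \eqref{eq:rent}. Equation
\eqref{eq:adding} then has exactly one solution.

(i) Pay team \(S\) according to \eqref{eq:rule} with \(c_S\) in place of
\(c\). The proof of Lemma~\ref{lem:shares} applies team by team.

(ii) Put \(\eta=\rho/r_S\), and pay team \(S\) according to \eqref{eq:rule}
with \(x^\eta\) in place of \(c(x)\). With \(T=x+Y\) and \(p=x/T\), equations
\eqref{eq:rule}, \eqref{eq:marginal}, and \eqref{eq:F} give
\[
 R^*_x=\frac{\eta\kappa(1-p)L_\eta(p)}{T},
 \qquad
 R^*-\frac{xR^*_x}{\eta}=\kappa p .
\]
For fixed \(Y\), the first expression is strictly decreasing in \(x\). The
acting member's objective \(r_SR^*-\theta_Sx^\rho\) is thus strictly concave.
At a positive best response, \(r_SR^*_x=\rho\theta_Sx^{\rho-1}\). The cost is
then \(xR^*_x/\eta\), and the team's rent is \(\kappa p\). The first-order
condition can be written as
\[
 \theta_ST^\rho=\kappa(1-p)\,p^{1-\rho}L_\eta(p).
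\]
Its right side is continuous and strictly decreasing on \((0,1)\) and vanishes
at one. Let \(s_S(T)\) be the solution, or zero if there is none. The latter
occurs exactly when \(\rho=1<\eta\) and \(\theta_ST\geq\kappa/(\eta-1)\).
This is also the condition for zero effort to be optimal against \(Y=T\), and
zero effort earns zero rent. The function \(s_S\) has the required properties.

(iii) \emph{Construction.} Fix any \(\bar x>0\). For \(Y\geq h\), let
\(\xi(\cdot,Y)\) solve
\[
 \xi_\theta=-\frac{(\xi+Y)^2}{\kappa Y}\,D_\theta(\xi,\theta),
 \qquad \xi(0,Y)=\bar x .
\]
The right side is locally Lipschitz in \(\xi\), vanishes at \(\xi=0\), and is
negative for \(\xi,\theta>0\). The solution therefore exists on
\([0,\bar\theta]\), lies in \((0,\bar x]\), is strictly decreasing in
\(\theta\), and is continuous in \(Y\). Suppress \(Y\) and put
\(W(\theta)=\kappa\xi(\theta)/(\xi(\theta)+Y)\), so that
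\(W'(\theta)=-D_\theta(\xi(\theta),\theta)\). For \(t\in[0,\bar\theta]\), pay
\(W(t)+D(\xi(t),t)\) for the effort \(\xi(t)\). Pay nothing for other efforts.

Type \(\theta\) obtains from \(\xi(t)\) the payoff
\[
 W(t)+D(\xi(t),t)-D(\xi(t),\theta)
 =W(\theta)+\int_t^\theta
 \bigl[D_\theta(\xi(\tau),\tau)-D_\theta(\xi(t),\tau)\bigr]\,d\tau .
\]
The integral is negative whenever \(t\neq\theta\), because \(\xi\) is strictly
decreasing. Other efforts yield at most zero. So \(\xi(\theta)\) is the unique
best response, and its rent is \(\kappa\) times its share. Taking \(\theta=0\)
in the display shows that every prize is at most \(W(0)<\kappa\).

\emph{Monotonicity.} The functions \(p=\xi/(\xi+Y)\) and
\(\omega=1/(\xi+Y)\) satisfy
\[
 \kappa p_\theta=-D_\theta(\xi,\theta),
 \qquad
 \kappa\omega_\theta=\frac{D_\theta(\xi,\theta)}{Y}.
\]
Let \(\hat Y>Y\), and mark the corresponding functions with hats. At
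\(\theta=0\), we have \(\hat p<p\) and \(\hat\omega<\omega\). At a first
\(\theta>0\) with \(\hat p=p\), we would have \(\hat\xi>\xi\) and hence
\(\hat p_\theta<p_\theta\). This is impossible at a first meeting from below.
At a first \(\theta>0\) with \(\hat\omega=\omega\), we would have
\(\hat\xi<\xi\) and hence \(\hat\omega_\theta<\omega_\theta\), which is also
impossible. For each type, the share is thus strictly decreasing in \(Y\), and
\(T_S(Y)=Y+\xi(\theta_S,Y)\) is strictly increasing.

\emph{Share functions.} For \(T\geq T_S(h)\), let \(s_S(T)\) be the share at
\(Y=T_S^{-1}(T)\). For smaller \(T\), set \(s_S(T)=1-h/T_S(h)\). This function
is continuous and nonincreasing, and it is at most \(\bar x/T\). A solution of
\eqref{eq:adding} has \(s_S(T)+h/T\leq1\), which forces \(T\geq T_S(h)\) for
every team. Solutions therefore correspond exactly to equilibria, and
\eqref{eq:rent} holds.
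\end{proof}

\end{document}
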